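\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Omb}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Entire hypersurfaces of prescribed scalar curvature]{A direct construction of entire spacelike hypersurfaces with prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bayard's existence and uniqueness theorems for entire spacelike hypersurfaces of prescribed scalar curvature near a lightcone of Minkowski space. It rests on two maximum principle computations and a monotone iteration, and quotes only textbook elliptic theory.
\end{abstract}
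\maketitle

\noindent\textit{Mathematics Subject Classification:} 35J60, 53C50.

\section{Introduction}

This article gives a new proof of the two main theorems of Bayard \cite{Bay06}. Let $n\geq2$, and let $\R^{n,1}$ be the space of points $X=(x,z)\in\R^n\times\R$, with the scalar product given by $\langle X,X\rangle=|x|^2-z^2$. A function $u(x)$ is \emph{spacelike} when $|Du|<1$. Its graph $M$ is then Riemannian, with future unit normal
$$N=\nu\,(Du,1),\qquad \nu=(1-|Du|^2)^{-1/2}.$$
We write $\lambda_1,\dots,\lambda_n$ for the eigenvalues of the curvature endomorphism $A=dN$, and
$$\sigma=\sum_i\lambda_i,\qquad H_2[u]=\sum_{i<j}\lambda_i\lambda_j=\tfrac12\left(\sigma^2-|A|^2\right).$$
The scalar curvature of $M$ equals $-2H_2[u]$. A spacelike function is \emph{admissible} when $\sigma>0$ and $H_2[u]>0$, that is, when $\sigma>|A|$.

Entire hypersurfaces of constant mean curvature were studied by Cheng and Yau \cite{CY} and by Treibergs \cite{T}. For the scalar curvature, the Dirichlet problem was solved by Bayard \cite{Bay03} in low dimensions and by Urbas \cite{U} in general; Wang \cite{W} has since weakened the convexity assumptions. The first entire solutions were obtained in \cite{Bay06}. Other asymptotic problems were then treated in \cite{BD}, \cite{Bay09} and \cite{BS}, the last of which allows much more general data at infinity. These three articles depend on the estimates of \cite{Bay06} and \cite{U}.

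Here are the results of \cite{Bay06}. We fix $\alpha\in(0,1)$; in both statements H\"older regularity is meant locally.

\begin{theorem}\label{th1}
Let $H>0$ be of class $C^{2,\alpha}$ on the cone $\{z>|x|\}$. Let $\varphi_1\in C^{4,\alpha}(\R^n)$ and $\varphi_2\in C^2(\R^n)$ be spacelike, with $\varphi_1$ convex and $\varphi_1\leq\varphi_2$. Suppose that
$$H_2[\varphi_1]\geq H(\cdot,\varphi_1),\qquad H_2[\varphi_2]\leq H(\cdot,\varphi_2),$$
and that $\varphi_i(x)-|x|\to0$ at infinity for $i=1,2$. Then the equation
\begin{equation}\label{eq}
H_2[u]=H(\cdot,u)
\end{equation}
has a spacelike solution $u\in C^{4,\alpha}(\R^n)$ with $\varphi_1\leq u\leq\varphi_2$; in particular $u(x)-|x|\to0$ at infinity. If $\partial_zH\geq0$, no other entire spacelike solution has this limit.
\end{theorem}

\begin{theorem}\label{th2}
Let $H\in C^{2,\alpha}(\R^n\times\R)$ satisfy $h_2\leq H\leq h_1$ for two positive constants, and let $f\in C^2(S^{n-1})$. Then \eqref{eq} has a spacelike solution $u\in C^{4,\alpha}(\R^n)$ such that
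\begin{equation}\label{asy}
u(x)-|x|-f(x/|x|)\to0\quad\text{as }|x|\to\infty.
\end{equation}
If $\partial_zH\geq0$, it is the only one.
\end{theorem}

In \cite{Bay06} the barrier $\varphi_1$ is assumed strictly convex; convexity will be enough.

\begin{remark}
The proof in \cite{Bay06} starts from Urbas' existence theorem and adapts the gradient and boundary estimates of \cite{Bay03}. It then uses the fixed point theorems of Browder--Potter and Leray--Schauder, an inequality from \cite{LT}, and the proof of Urbas' interior estimate. None of these results is quoted below. Three observations replace them.
\begin{enumerate}
\item The squared Lorentzian distance from a suitable point localizes both the gradient estimate and the curvature estimate. Each becomes one short computation, which serves for the Dirichlet problem and for the entire problem.
\item Constant boundary values suffice. For these, an affine function of $X$ is a barrier for the mixed second derivatives, and the equation gives the remaining one.
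\item The curvature bound grows only like the square root of the $C^2$ norm of the right-hand side. The classical monotone iteration \cite{CH}, which is set aside in \cite{Bay06}, therefore converges.
\end{enumerate}
\end{remark}

\begin{remark}
Several ideas are borrowed. The exhaustion between barriers is that of \cite{T,Bay06}, and Section \ref{data} uses Treibergs' barriers. The Lorentzian distance appears in the gradient estimates of \cite{CY,B}, and \cite[\S4]{Bay06} mentions it as an option for the exact lightcone; moving its center will cover Theorem \ref{th2} as well. A test function whose critical points single out a principal direction occurs in the global gradient estimate of \cite{Bay03} (see \cite[\S3]{W}). Inequality \eqref{T} is a form of the one taken from \cite{LT} in \cite{Bay06}.

The use of a high power of a cutoff to absorb the bad term of Simons' identity comes from \cite{U}. Working with the logarithm of the trace, and sorting directions by the size of $\lambda_i$, are known from the Euclidean theory: see Chou--Wang \cite{CW}, Shankar--Yuan \cite{SY} and, closest to Section \ref{curv}, Qiu--Yan \cite[\S4.1]{QY}. The rotation field of Section \ref{dir} is that of \cite{CNS}.
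\end{remark}

Section \ref{tools} fixes the notation and states the two estimates. We solve the Dirichlet problem in Section \ref{dir}, and prove Theorem \ref{th1} and both uniqueness statements in Section \ref{entire}. The two estimates are established in Sections \ref{grad} and \ref{curv}, independently of Sections \ref{dir} and \ref{entire}. The existence part of Theorem \ref{th2} is proved in Section \ref{data}.

\section{Notation and tools}\label{tools}

We denote by $\|\cdot\|$ the Euclidean norm of $\R^{n+1}$. Let $u\in C^4$ be an admissible solution of $H_2[u]=G(\cdot,u)$; the restriction of $G$ to the graph $M$ is also written $G$. In an orthonormal frame $(e_i)$ of $M$, let $h_{ij}$ be the components of $A$, and put
$$F^{ij}=\sigma\delta_{ij}-h_{ij},\qquad L=F^{ij}\nabla_i\nabla_j,\qquad T=F^{ij}h_{ik}h_{kj}.$$
Since $\sigma>|A|$, the matrix $F$ is positive definite and $T\geq0$. We have
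$$\tr F=(n-1)\sigma,\qquad F^{ij}h_{ij}=2G,\qquad F^{ij}h_{ij;k}=\nabla_kG.$$
The Gauss formula $\nabla_i\nabla_jX=h_{ij}N$ and the Codazzi equations give
\begin{equation}\label{LX}
LX=2GN,\qquad LN=\nabla G+TN.
\end{equation}

To a point $P\in\R^{n,1}$ we attach
$$Y=X-P,\qquad q=-\tfrac12\langle Y,Y\rangle,\qquad s=-\langle Y,N\rangle.$$
Differentiating, we find
\begin{equation}\label{dq}
\nabla q=sN-Y,\qquad s^2=2q+|\nabla q|^2,\qquad \nabla s=A\nabla q,
\end{equation}
and $\nabla_i\nabla_jq=sh_{ij}-\delta_{ij}$. Hence
\begin{equation}\label{Lq}
Lq=2Gs-(n-1)\sigma,\qquad Ls=Ts-2G+\langle\nabla G,\nabla q\rangle.
\end{equation}
The \emph{future} of $P$ is the set where $Y=(y,t)$ satisfies $t>|y|$. There $s=\nu(t-y\cdot Du)\geq\nu(t-|y|)$, so that
\begin{equation}\label{snu}
q\nu/\|Y\|\leq s\leq2\|Y\|\nu.
\end{equation}

In the two estimates below, $B$ and $\Lambda$ are constants larger than or equal to $1$, and $p$ is an interior point of $M$.

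\begin{proposition}\label{A}
Suppose that $p$ is in the future of $P$, that $q^{2n}s$ has a local maximum at $p$, and that $\|Y\|,\|DG\|\leq B$ at $p$. Then $s(p)\leq C(n,B)$.
\end{proposition}

\begin{proposition}\label{B}
Let $\eta=q_0-q$ with $q_0\in\R$, and let $\beta=2B(2B+1)$. Suppose that $\eta(p)>0$, that $\eta^\beta\sigma$ has a local maximum at $p$, and that at this point
$$\eta,\ \|Y\|,\ \nu,\ G,\ \|DG\|\leq B,\qquad \|D^2G\|\leq\Lambda.$$
Then $\eta\sigma\leq C(n,B)\sqrt\Lambda$ at $p$.
\end{proposition}

We also need two classical facts. The first is the comparison principle.

\begin{lemma}\label{comp}
Let $u$ be admissible and $v$ spacelike, both of class $C^2$, and put $w=u-v$.
\begin{enumerate}
\item[(a)] If $w\leq0$ on the boundary of a bounded domain, and $H_2[u]>H_2[v]$ wherever $w>0$, then $w\leq0$ in the domain.
\item[(b)] If $w$ has a local maximum at $x_0$, and $H_2[u]-H_2[v]\geq-C|w-w(x_0)|$ near $x_0$, then $w$ is constant near $x_0$.
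\end{enumerate}
\end{lemma}

\begin{proof}
At a local maximum of $w$, the function $u_t=(1-t)u+tv$ has curvature endomorphism $A+tA'$ with $A'\geq0$. Since $\tr A'\geq|A'|$, every $u_t$ with $0\leq t\leq1$ is admissible there, and $H_2[u_t]$ is nondecreasing in $t$. This gives (a). Near that point, integration in $t$ expresses $H_2[u]-H_2[v]$ as $a^{ij}w_{ij}+b^iw_i$, with continuous coefficients and $(a^{ij})>0$. So (b) is Hopf's strong maximum principle.
\end{proof}

The second is the regularity theory of Evans, Krylov and Schauder \cite[Chapter 6, \S17.4, \S17.8]{GT}. It applies because $H_2^{1/2}$ is concave in $D^2u$ on admissible functions, and because $\sigma-\lambda_i\geq\sigma-|A|\geq H_2[u]/\sigma$.

\begin{theorem}\label{reg}
Let $u\in C^4(U)$ be admissible on a bounded domain $U$, and put $g=H_2[u]$. For $U'\Subset U$, bounds on $\nu$, $1/g$, $\|u\|_{C^2(U)}$ and $\|g\|_{C^2(U)}$ give a bound on $\|u\|_{C^{3,\alpha}(U')}$. Together with a bound on $\|g\|_{C^{2,\alpha}(U)}$, they give one on $\|u\|_{C^{4,\alpha}(U')}$. One may take $U'=U$ if $\partial U$ is smooth and $u\in C^4(\overline U)$ is constant on $\partial U$.
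\end{theorem}

Finally, for $a>0$ the hyperboloid $\sqrt{a^2+|x|^2}$ and its translates are admissible, with $H_2=n(n-1)/(2a^2)$.

\section{The Dirichlet problem between barriers}\label{dir}

By a \emph{uniformly convex domain} we mean a bounded nonempty set $\Omega=\{\rho<0\}$, where $\rho\in C^\infty(\R^n)$ and $D^2\rho>0$. We fix such a domain and a number $m$.

\begin{theorem}\label{dp}
Let $\psi_1\in C^{2,\alpha}(\Omb)$ be admissible and $\psi_2\in C^2(\Omb)$ spacelike, with $\psi_1\leq\psi_2$ in $\Omega$ and $\psi_1\leq m\leq\psi_2$ on $\partial\Omega$. Let $H$ be positive and of class $C^{2,\alpha}$ near the region between their graphs, and suppose that
$$H_2[\psi_1]\geq H(\cdot,\psi_1),\qquad H_2[\psi_2]\leq H(\cdot,\psi_2).$$
Then \eqref{eq} has an admissible solution $u\in C^{4,\alpha}(\Omb)$ with $u=m$ on $\partial\Omega$ and $\psi_1\leq u\leq\psi_2$.
\end{theorem}

We begin with the a priori estimates. An admissible function equal to $m$ on $\partial\Omega$ is at most $m$, by Lemma \ref{comp}(a). Its graph therefore lies in the cylinder $Z=\Omb\times[m-\operatorname{diam}\Omega,\,m]$.

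\begin{lemma}\label{apriori}
Suppose that $G,\ 1/G,\ \|DG\|\leq B$ and $\|D^2G\|\leq\Lambda$ on $Z$, with $G>0$ and $B,\Lambda\geq1$. If $u\in C^4(\Omb)$ is admissible, $H_2[u]=G(\cdot,u)$, and $u=m$ on $\partial\Omega$, then
$$\nu\leq C,\qquad \|u\|_{C^2(\Omb)}\leq C\sqrt\Lambda,$$
where $C$ depends only on $\Omega$, $m$ and $B$.
\end{lemma}

\begin{proof}
The positive constants $c,C$ do not depend on $\Lambda$.

1. \emph{The gradient.} For small $\varepsilon>0$ we have $H_2[m+\varepsilon\rho]<1/B$, so $u\leq m+\varepsilon\rho$. There is a radius $R$ such that each $x_0\in\partial\Omega$ lies on the boundary of a ball $B_R(y)\supset\Omega$. If $n(n-1)/(2a^2)>B$, then
$$u\geq m+\sqrt{a^2+|x-y|^2}-\sqrt{a^2+R^2}$$
by comparison, with equality at $x_0$. As $Du$ is normal to $\partial\Omega$, we obtain
\begin{equation}\label{bgrad}
c\leq|Du|\leq1-c\quad\text{on }\partial\Omega.
\end{equation}
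Choose $P$ so that $Z$ lies in its future and $q\geq1$ on $Z$. The maximum of $q^{2n}s$ on $M$ is bounded, by \eqref{bgrad} and \eqref{snu} if it is reached on the boundary, and by Proposition \ref{A} otherwise. Thus $\nu\leq C$ by \eqref{snu}.

2. \emph{The curvature at the boundary.} Place the origin at a boundary point, with axes such that $\partial\Omega$ is locally
$$x_n=\tfrac12\sum_{r<n}\kappa_rx_r^2+O(|x|^3),\qquad c\leq\kappa_r\leq C.$$
The enclosing ball gives $|x|^2\leq2Rx_n$ on $\Omb$. For a fixed $r<n$, consider
$$\xi=\partial_r+\kappa_r(x_r\partial_n-x_n\partial_r),\qquad w=\langle\xi,N\rangle=\nu\,\xi\cdot Du.$$
Along $\partial\Omega$ the normal component of $\xi$ is $O(|x|^2)$, so $|w|\leq Cx_n$ there. The linear part $J$ of $\xi$ is skew-symmetric and $FA$ is symmetric. Hence $\langle JN,N\rangle=0$ and $F^{ij}\langle Je_i,Ae_j\rangle=0$, and \eqref{LX} yields
$$|(L-T)w|=|\langle\xi,\nabla G\rangle|\leq C.$$
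The function $\zeta=x_n+2(m-u)$ satisfies $\zeta\geq x_n\geq0$ and, again by \eqref{LX},
$$(L-T)\zeta\leq L\zeta=2G\nu(u_n-2)\leq-2/B.$$
For a large constant $C_1$, the functions $C_1\zeta\pm w$ are thus nonnegative on the boundary and satisfy $(L-T)(C_1\zeta\pm w)<0$. As $T\geq0$, they have no negative minimum, so $|w|\leq C_1\zeta$. Both $w$ and $\zeta$ vanish at $0$, and $\partial_nw(0)=\nu u_{rn}(0)$. Therefore $|u_{rn}(0)|\leq C$.

The boundary condition gives $u_{rr'}(0)=|Du(0)|\kappa_r\delta_{rr'}$ for $r,r'<n$. The coordinate frame of $M$ is orthogonal at $0$; we normalize it. Then all the $h_{ij}$ except $h_{nn}$ are bounded, and $\sum_{r<n}h_{rr}\geq c$ by \eqref{bgrad}. Since $G=h_{nn}\sum_{r<n}h_{rr}+O(1)$, the entry $h_{nn}$ is bounded too. So $\sigma\leq C$ on $\partial\Omega$.

3. \emph{The curvature inside.} Choose $q_0$ with $\eta=q_0-q\geq1$ on $Z$. Step 2 and Proposition \ref{B}, with $B$ suitably enlarged, bound the maximum of $\eta^\beta\sigma$ by $C\sqrt\Lambda$. We conclude with $|D^2u|\leq C|A|\leq C\sigma$.
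\end{proof}

\begin{lemma}\label{solve}
If $g\in C^{2,\alpha}(\Omb)$ is positive and $k>0$, the equation $H_2[u]=ge^{ku}$ has an admissible solution $u\in C^{4,\alpha}(\Omb)$ equal to $m$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, the function $m+\varepsilon\rho$ is admissible and solves such a problem with some smooth $g_0>0$. Consider the set of $t\in[0,1]$ for which the problem with $(1-t)g_0+tg$ is solvable. The linearized operator is elliptic with negative coefficient of order zero, so this set is open by Schauder theory and the implicit function theorem. It is closed by Lemma \ref{apriori} and Theorem \ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dp}]
Choose $k>0$ such that $H(x,z)e^{-kz}$ is nonincreasing in $z$ between the barriers. Starting from $u_0=\psi_1$, we construct admissible functions with
\begin{equation}\label{ind}
\psi_1\leq u_j\leq\psi_2,\qquad u_j\leq m\text{ on }\partial\Omega,\qquad H_2[u_j]\geq H(\cdot,u_j).
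\end{equation}
Given $u_j$, put
$$G_j(x,z)=H(x,u_j(x))\,e^{k(z-u_j(x))}.$$
Lemma \ref{solve} provides $u_{j+1}$, equal to $m$ on $\partial\Omega$, with $H_2[u_{j+1}]=G_j(\cdot,u_{j+1})$. The function $G_j$ is strictly increasing in $z$, and
$$H_2[u_j]\geq G_j(\cdot,u_j),\qquad H_2[\psi_2]\leq H(\cdot,\psi_2)\leq G_j(\cdot,\psi_2).$$
Lemma \ref{comp}(a) thus gives $u_j\leq u_{j+1}\leq\psi_2$. By the choice of $k$, it follows that $G_j(\cdot,u_{j+1})\geq H(\cdot,u_{j+1})$, so \eqref{ind} holds for $j+1$.

Since $|Du_j|<1$, Lemma \ref{apriori} applies to $G_j$ with $B$ independent of $j$ and with $\Lambda=C(1+\|u_j\|_{C^2})$. So $\nu$ is bounded uniformly in $j$, and
$$\|u_{j+1}\|_{C^2}\leq C\sqrt{1+\|u_j\|_{C^2}}.$$
Hence $(u_j)$ is bounded in $C^2(\Omb)$. By Theorem \ref{reg}, $(u_j)_{j\geq2}$ is bounded in $C^{3,\alpha}(\Omb)$ and then in $C^{4,\alpha}(\Omb)$. Being monotone, the whole sequence converges in $C^4(\Omb)$, and its limit is the required solution.
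\end{proof}

\section{The passage to an entire solution}\label{entire}

The next proposition serves for both theorems. For $f$ continuous on $S^{n-1}$, let
$$V(x)=\max_{\theta\in S^{n-1}}\big(x\cdot\theta+f(\theta)\big).$$

\begin{proposition}\label{exh}
Let $\varphi_1,\varphi_2$ be continuous functions on $\R^n$ satisfying \eqref{asy}, with $\varphi_1$ convex and $V<\varphi_1<\varphi_2$. Let $H$ be positive and of class $C^{2,\alpha}$ near $K=\{\varphi_1(x)\leq z\leq\varphi_2(x)\}$. Suppose that, whenever $\Omega$ is uniformly convex and $\varphi_1\leq m\leq\varphi_2$ on $\partial\Omega$ for some constant $m$, equation \eqref{eq} has an admissible $C^{4,\alpha}$ solution on $\Omega$ with graph in $K$. Then it has such a solution on $\R^n$.
\end{proposition}

\begin{proof}
1. \emph{The domains.} Let $m>\varphi_2(0)$. With $\chi_\varepsilon$ a standard even mollifier, put $\psi=\varphi_1*\chi_\varepsilon+\varepsilon|x|^2$. Convexity gives $D^2\psi>0$ and $\psi\geq\varphi_1$. For small $\varepsilon$ we also have $\psi\leq\varphi_2$ on the compact set $\{\varphi_1\leq m\}$. Thus $\Omega_m=\{\psi<m\}$ is uniformly convex, contains $\{\varphi_2<m\}$, and $\varphi_1\leq m\leq\varphi_2$ on its boundary. Let $u_m$ be a solution on $\Omega_m$ with graph $M_m\subset K$. Any compact set lies in $\Omega_m$ for large $m$. The constants below are independent of $m$.

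2. \emph{The gradient.} Given $x_0$, take $P=(x_0,t)$ with $V(x_0)<t<\varphi_1(x_0)$. Writing $\theta=x/|x|$, we have at infinity
$$\varphi_2(x)-t-|x-x_0|\leq f(\theta)+x_0\cdot\theta-t+o(1)\leq V(x_0)-t+o(1).$$
So the set $K'=K\cap\{z\geq t+|x-x_0|\}$ is compact, and so is $M_m\cap K'$ for large $m$. The function $q^{2n}s$ vanishes on the lightcone of $P$ and is positive above $x_0$. Its maximum on $M_m\cap K'$ is therefore reached in the future of $P$, and Proposition \ref{A} bounds it. By \eqref{snu}, $q^{2n+1}\nu\leq C$ on $M_m\cap K'$. As $\varphi_1(x_0)>t$, the points of $K$ above a small fixed neighborhood of $x_0$ belong to $K'$ and satisfy $q\geq c>0$. Hence $\nu$ is bounded near $x_0$, and so on each compact set, for large $m$.

3. \emph{The curvature.} Now take $P=(0,\min f-1)$. On $K$ we have $z\geq V(x)\geq|x|+\min f$, whence $q\geq|x|$. Given $R$, choose $q_0$ such that $\eta=q_0-q\geq1$ on $K\cap\{|x|\leq R\}$. The set $K\cap\{\eta\geq0\}$ is compact, so by step 2 the function $\nu$ is bounded on $M_m\cap\{\eta\geq0\}$ for large $m$. Proposition \ref{B} bounds the maximum of $\eta^\beta\sigma$ on this set. Hence $|D^2u_m|\leq C$ for $|x|\leq R$.

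By Theorem \ref{reg}, the $u_m$ are locally bounded in $C^{4,\alpha}$. A diagonal subsequence converges to an entire solution, which is spacelike by step 2 and hence admissible.
\end{proof}

\begin{proof}[Existence in Theorem \ref{th1}]
Here $f=0$ and $V=|x|$. For a unit vector $\theta$, the function $r\mapsto\varphi_1(x+r\theta)-r$ decreases strictly to $x\cdot\theta$. Therefore $\varphi_1>V$. Moreover $\varphi_1$ is admissible, being convex with $H_2[\varphi_1]>0$.

The set $\{\varphi_1=\varphi_2\}$ is closed, and it is open by Lemma \ref{comp}(b), since $H$ is locally Lipschitz. If it is all of $\R^n$, then $\varphi_1$ is a solution. Otherwise $\varphi_1<\varphi_2$, and Theorem \ref{dp} with $\psi_i=\varphi_i$ verifies the hypothesis of Proposition \ref{exh}.
\end{proof}

\begin{proof}[Uniqueness in Theorems \ref{th1} and \ref{th2}]
Any spacelike $C^2$ solution satisfying \eqref{asy} is admissible. Indeed $\sigma^2>|A|^2$, so $\sigma$ never vanishes, and $\sigma\geq0$ at a minimum of the solution.

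Let $u,v$ be two such solutions and let $\partial_zH\geq0$. If $u-v$ is positive somewhere, it reaches its maximum on a nonempty compact set. Near this set $H_2[u]\geq H_2[v]$, so the set is open by Lemma \ref{comp}(b), which is absurd. Thus $u\leq v$, and likewise $v\leq u$.
\end{proof}

\section{The gradient estimate}\label{grad}

We prove Proposition \ref{A}, computing at $p$. If $\nabla q=0$, then $s^2=2q\leq B^2$ by \eqref{dq}. We may thus assume that $\nabla q\neq0$ and $s\geq1$. Since $\nabla s=A\nabla q$, the vanishing of the gradient of $q^{2n}s$ reads
$$A\nabla q=-\gamma\nabla q,\qquad \gamma=2ns/q.$$
Choose a principal frame with $e_n=\nabla q/|\nabla q|$. Then $\lambda_n=-\gamma$, and $\mu:=F^{nn}=\sigma+\gamma$.

We have $\sum_{i<n}F^{ii}\lambda_i=2G+\mu\gamma$ and $\tr F=(n-1)\sigma\leq n\mu$. The Cauchy--Schwarz inequality gives
$$(\mu\gamma)^2\leq\Big(\sum_{i<n}F^{ii}\Big)\Big(\sum_{i<n}F^{ii}\lambda_i^2\Big)\leq n\mu\,(T-\mu\gamma^2),$$
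that is,
\begin{equation}\label{T}
T\geq\Big(1+\frac1n\Big)\mu\gamma^2.
\end{equation}
By \eqref{Lq}, the condition $L(\log s+2n\log q)\leq0$ is
$$T-\Big(1+\frac1{2n}\Big)\mu\gamma^2\frac{|\nabla q|^2}{s^2}+2G\Big(\gamma-\frac1s\Big)\leq\frac{(n-1)\sigma\gamma}{s}-\frac{\langle\nabla G,\nabla q\rangle}{s}.$$
From $s^2=2q+|\nabla q|^2$ we get $|\nabla q|\leq s$ and $\gamma s\geq4n$. With \eqref{T}, the left-hand side is therefore at least $\mu\gamma^2/(2n)$. On the right, the first term is at most $n\mu\gamma$. For the second, $\|N\|\leq2\nu$ and \eqref{snu} give
$$\frac{|\langle\nabla G,\nabla q\rangle|}{s}=\frac{|dG(sN-Y)|}{s}\leq B(2\nu+B)\leq B^2\Big(\frac{2s}{q}+1\Big)\leq B^2(\gamma+1).$$
Thus
$$\mu\gamma\Big(\frac{\gamma}{2n}-n\Big)\leq B^2(\gamma+1).$$
Since $\mu>\gamma$, this bounds $\gamma$, and hence $s=\gamma q/(2n)$, in terms of $n$ and $B$. \qed

\section{The curvature estimate}\label{curv}

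We prove Proposition \ref{B}. We compute at $p$ in a principal frame, and $C$ depends only on $n$ and $B$. Unit tangent vectors have Euclidean norm at most $2\nu$, so $|s|$, $|\nabla\eta|$ and $|\nabla G|$ are at most $C$, and
$$\Delta G=\sum_iD^2G(e_i,e_i)+\sigma\,dG(N)\geq-C(\Lambda+\sigma).$$
Put $b=\log\sigma$. At the maximum, $\nabla b=-\beta\nabla\eta/\eta$, so $|\nabla b|\leq C/\eta$. There is nothing to prove unless $\eta\sigma$ is large. As $\eta\leq B$, we may therefore assume that
\begin{equation}\label{large}
|\nabla b|\leq\sigma/5,\qquad \sigma\geq4G|s|.
\end{equation}
Then \eqref{Lq} gives $L\eta\geq\sigma/2$, whence $\beta L\eta/\eta\geq(2B+1)\sigma$.

The Codazzi equations and the Gauss equation (the sectional curvatures are $-\lambda_i\lambda_j$) give Simons' identity
$$h_{ij}\Delta h_{ij}=h_{ij}\nabla_i\nabla_j\sigma+|A|^4-\sigma\tr A^3.$$
Here $|A|^4-\sigma\tr A^3=\sigma T-2G|A|^2$. Applying $\Delta$ to $2G=\sigma^2-|A|^2$, we obtain
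\begin{equation}\label{simons}
L\sigma=\Delta G+|\nabla A|^2-|\nabla\sigma|^2+\sigma T-2G|A|^2.
\end{equation}
The second order condition at the maximum is
$$0\geq L(b+\beta\log\eta)=\frac{L\sigma}{\sigma}+\beta\frac{L\eta}{\eta}-\Big(1+\frac1\beta\Big)\sum_iF^{ii}b_i^2.$$
Since $h_{ij;k}$ is totally symmetric,
$$|\nabla A|^2\geq\sum_iS_i,\qquad\text{where}\quad S_i=h_{ii;i}^2+3\sum_{j\neq i}h_{jj;i}^2.$$
We insert \eqref{simons}, and use $2G|A|^2/\sigma\leq2B\sigma$ and $\beta\geq3$. The result is
\begin{equation}\label{main}
\sigma+\sum_iE_i\leq C\Big(1+\frac\Lambda\sigma\Big),\qquad
E_i=\frac{S_i}{\sigma}-\sigma b_i^2+F^{ii}\Big(\lambda_i^2-\frac43b_i^2\Big).
\end{equation}

We claim that $E_i\geq-C$ for each $i$. One differentiation of the equation gives $\sum_j\lambda_jh_{jj;i}=\sigma^2b_i-\nabla_iG$. By the Cauchy--Schwarz inequality and $|A|<\sigma$,
$$(\sigma^2b_i-\nabla_iG)^2\leq\Big(\lambda_i^2+\frac13\sum_{j\neq i}\lambda_j^2\Big)S_i\leq\frac{\sigma^2+2\lambda_i^2}{3}\,S_i.$$
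Put $\mu_i=3\sigma^2/(\sigma^2+2\lambda_i^2)\in[1,3]$. Expanding the square and using $|b_i|\leq\sigma$, we get $S_i/\sigma\geq\mu_i\sigma b_i^2-C$. Hence
$$E_i+C\geq(\mu_i-1)\sigma b_i^2+F^{ii}\Big(\lambda_i^2-\frac43b_i^2\Big).$$
If $|\lambda_i|\geq\sigma/4$, both terms on the right are nonnegative by \eqref{large}. If $|\lambda_i|\leq\sigma/4$, then $(\mu_i-1)\sigma\geq\frac53\sigma\geq\frac43F^{ii}$, and their sum is again nonnegative. This proves the claim.

Now \eqref{main} gives $\sigma\leq C(1+\Lambda/\sigma)$, so $\sigma\leq C\sqrt\Lambda$. \qed

\section{Perturbed data at infinity}\label{data}

It remains to prove existence in Theorem \ref{th2}. We check the hypotheses of Proposition \ref{exh} for the barriers of \cite{T}.

Extend $f$ as a function homogeneous of degree $0$. Since $f$ is $C^2$, for a large constant $C_f$ and every $y\in S^{n-1}$ the affine functions
$$\ell_y^\pm(\theta)=f(y)+Df(y)\cdot(\theta-y)\pm C_f(1-\theta\cdot y)$$
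satisfy $\ell_y^-\leq f\leq\ell_y^+$ on $S^{n-1}$, with equality at $y$. To an affine function $\ell(\theta)=t-\omega\cdot\theta$ and to $a>0$ we associate the hyperboloid
$$v_{\ell,a}(x)=t+\sqrt{a^2+|x-\omega|^2}=|x|+\ell(x/|x|)+O(1/|x|).$$
The error term is uniform for bounded $\omega$. Choose $a_1<a_2$ with
$$\frac{n(n-1)}{2a_1^2}>h_1,\qquad \frac{n(n-1)}{2a_2^2}<h_2,$$
and put
$$\varphi_1=\max_{y\in S^{n-1}}v_{\ell_y^-,a_1},\qquad \varphi_2=\min_{y\in S^{n-1}}v_{\ell_y^+,a_2}.$$
These functions are continuous and satisfy \eqref{asy}, and $\varphi_1$ is convex. Since
$$v_{\ell,a}(x)>t+(x-\omega)\cdot y=x\cdot y+\ell(y)\quad\text{for }y\in S^{n-1},$$
we have $\varphi_1>V$. If $\ell\leq\ell'$ on the sphere, then $t'-t\geq|\omega'-\omega|$, and consequently $v_{\ell,a_1}<v_{\ell',a_2}$. Hence $\varphi_1<\varphi_2$.

Let $\Omega$ be uniformly convex, with $\varphi_1\leq m\leq\varphi_2$ on $\partial\Omega$. Apply Theorem \ref{dp} with $\psi_2=m$ and $\psi_1=\sqrt{a_1^2+|x|^2}-C$, where $C$ is so large that $\psi_1\leq m$ on $\Omb$. We obtain an admissible solution $u$ of \eqref{eq} equal to $m$ on $\partial\Omega$. By the choice of $a_1$ and $a_2$, Lemma \ref{comp}(a) gives
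$$v_{\ell_y^-,a_1}\leq u\leq v_{\ell_y^+,a_2}\quad\text{for all }y\in S^{n-1}.$$
Thus $\varphi_1\leq u\leq\varphi_2$. Proposition \ref{exh} now provides an entire solution between $\varphi_1$ and $\varphi_2$, and this solution satisfies \eqref{asy}. \qed

\end{document}
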